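# Retracting representation varieties onto their compact parts: graphs of groups, products, extensions, and the pentagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let G be a real reductive group with maximal compact subgroup K. Casimiro, Florentino, Lawton and Oliveira proved that, for algebraic G, the G-character variety of a free group deformation retracts onto the K-character variety. We prove this, and its equivariant version for representation varieties, for every finite graph of finitely generated virtually abelian groups and every finitely generated group without nonabelian free subgroups. The equivariant property is preserved by direct products, amalgams over finite groups, and extensions whose kernel has no nonabelian free subgroup. This proves the Florentino–Lawton conjecture on generalized torus link groups. We disprove their conjecture on right-angled Artin groups and show that the pentagon is the unique smallest counterexample.

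## 1. Introduction

A *reductive group* here is a subgroup G ⊂ GL_n(ℝ) that is stable under transposition and open in a real algebraic subgroup of GL_n(ℝ). Put K = G ∩ O(n). By Mostow [Mo], this covers all complex reductive groups and all real K-reductive groups of [CFLO], algebraic or not, with any choice of maximal compact subgroup.

For a finitely generated group Γ, let X(Γ,G) be the space of closed conjugation orbits in Hom(Γ,G). It contains X(Γ,K) = Hom(Γ,K)/K. Following [FL3], Γ is *flawed* if X(Γ,G) strongly deformation retracts onto X(Γ,K) for every connected complex reductive G.

### Previous results

The main theorem of [CFLO] gives this retraction for Γ free and G real algebraic, extending the complex case [FL1]. Retractions of Hom(Γ,G) or X(Γ,G) are also known for:

- abelian groups (Pettet–Souto [PS], Florentino–Lawton [FL2]) and nilpotent groups (Bergeron [Be]);
- virtually nilpotent Kähler groups, with G complex (Biswas–Florentino [BF]);
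- Baumslag–Solitar groups BS(p,q) with p, q coprime and |p| ≠ |q|, with G complex (Bergeron–Silberman [BS]);
- free products of nilpotent groups, star-shaped right-angled Artin groups, and products of a finite group with a free group (Florentino–Lawton [FL3]);
- torus knot groups, for the targets SL₂(ℂ) and SL₃(ℂ) ([MM], [GMM]).

Florentino and Lawton conjectured that all right-angled Artin groups are flawed [FL2, FL3]. They also conjectured that all *generalized torus link groups* ⟨x₁,…,x_r | x₁^{n₁} = ⋯ = x_r^{n_r}⟩ are flawed; see [FL4, §1.3].

### New results

Let 𝓕 be the class of finitely generated groups Γ such that Hom(Γ,K) ⊂ Hom(Γ,G) is a weak homotopy equivalence for every reductive G.

**Theorem A.** *Let Γ ∈ 𝓕 and let G be reductive. Then Hom(Γ,G) has a K-equivariant strong deformation retraction onto Hom(Γ,K), and X(Γ,G) strongly deformation retracts onto X(Γ,K). The class 𝓕 contains:*

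1. *the fundamental group of every finite graph of finitely generated virtually abelian groups;*
2. *the fundamental group of every finite graph of groups with vertex groups in 𝓕 and finite edge groups;*
3. *all retracts and finite-index subgroups of groups in 𝓕;*
4. *Γ₁ × Γ₂, whenever Γ₁, Γ₂ ∈ 𝓕;*
5. *every finitely generated Γ with a normal subgroup N such that Γ/N ∈ 𝓕 and N has no nonabelian free subgroup.*

The theorem of [CFLO] is the case of (1) in which all vertex groups are trivial and G is algebraic. In (5), N need not be finitely generated.

**Corollary B.** *Both retractions exist, for every reductive G, when Γ is finitely generated and is any of the following:*

- *a group without nonabelian free subgroups, such as a solvable or amenable group;*
- *a virtually free group;*
- *a Baumslag–Solitar group;*
- *a generalized torus link group;*
- *a group built from these by finitely many free and direct products.*

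*In particular, the conjecture on generalized torus link groups is true.*

The first case is (5) with N = Γ. Virtually free groups are graphs of finite groups [KPS]. The next two families are graphs of infinite cyclic groups.

For a finite simple graph Λ, let A_Λ be its right-angled Artin group. It has one generator for each vertex, and adjacent generators commute. Let 𝒞 be the smallest class of graphs that contains the complete graphs and is closed under joins and under gluing two graphs along a complete, possibly empty, subgraph.

**Theorem C.**

1. *If Λ ∈ 𝒞, then A_Λ ∈ 𝓕.*
2. *Suppose Λ has an induced cycle of length at least 5. Let G be one of PGL₂(ℂ), SL₃(ℂ), SL₃(ℝ), SU(2,1), SO(2,1). Then neither X(A_Λ,K) ⊂ X(A_Λ,G) nor Hom(A_Λ,K) ⊂ Hom(A_Λ,G) is a homotopy equivalence. In particular, the conjecture on right-angled Artin groups is false.*
3. *If Λ has no induced 4-cycle, then A_Λ is flawed if and only if Λ is chordal. If Λ has at most five vertices, then A_Λ is flawed if and only if Λ is not the pentagon.*

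We do not classify all flawed right-angled Artin groups.

The use of polar decomposition comes from [FL1, CFLO]. Reducing to semisimple representations by Kempf–Ness theory and Richardson's theorem follows [Be, BS]. Deforming commuting elements towards elliptic ones is in the spirit of [PS]. Our main new device is to deform only locally, towards elements of finite order, and then apply McCord's local-to-global theorem. The counterexample uses Smith theory.

## 2. Preliminaries

We write *equivalence* for weak homotopy equivalence. If Y′ ⊂ Y is an equivalence and F is open and closed in Y, then F ∩ Y′ ⊂ F is an equivalence.

Let 𝔤 = 𝔨 ⊕ 𝔭 be the decomposition of the Lie algebra of G into skew and symmetric matrices. The map K × 𝔭 → G, (k,X) ↦ k exp X, is a homeomorphism, and every compact subgroup of G is conjugate into K. The centralizer in G of a transposition-stable set is reductive. We write G_ℂ for the Zariski closure of G in GL_n(ℂ).

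**Lemma 2.1.** *Let k₁, k₂ ∈ K and t = k exp X, with k ∈ K and X ∈ 𝔭. If t conjugates k₁ to k₂, then so does k exp(sX) for all s ∈ ℝ.*

*Proof.* We have kk₁ exp(k₁⁻¹Xk₁) = k₂k exp X. By uniqueness of the polar decomposition, kk₁ = k₂k and k₁ commutes with X. ∎

### Minimal representations

Using g ↦ diag(g,(gᵗ)⁻¹), we may assume G ⊂ SL_n(ℝ). Fix generators γ₁,…,γ_r of Γ and write gᵢ = ρ(γᵢ). Then Hom(Γ,G) is a closed semialgebraic G-invariant subset of M_n(ℝ)^r.

Call ρ *minimal* if it minimizes Σ tr(gᵢᵗgᵢ) on its G-orbit. Let M be the set of minimal representations, and put

$$\mu(\rho)=\sum_i (g_ig_i^t-g_i^tg_i).$$

We use the following results of Richardson–Slodowy [RS, §§4, 7, 9]. The characterization by semisimplicity is Richardson's [Ri, Theorem 3.6 and §11].

**(M1)** The orbit of ρ is closed if and only if it meets M, if and only if ρ is semisimple as a linear representation. In that case it meets M in a single K-orbit.

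**(M2)** ρ is minimal if and only if tr(Xμ(ρ)) = 0 for all X ∈ 𝔭, or equivalently for all X ∈ 𝔤. The centralizer in G of a minimal ρ is stable under transposition.

**(M3)** The inclusion M ⊂ Hom(Γ,G) is a homotopy equivalence. The map π: Hom(Γ,G) → X(Γ,G), sending ρ to the unique closed orbit in its orbit closure, is continuous and induces a homeomorphism M/K ≅ X(Γ,G).

By (M2), Hom(Γ,K) ⊂ M.

**Proposition 2.2.** *If Γ ∈ 𝓕, the two retractions in Theorem A exist.*

*Proof.* For a closed subgroup H ⊂ K, the H-fixed sets of Hom(Γ,K) and Hom(Γ,G) are

$$\mathrm{Hom}(\Gamma,Z_K(H))\subset \mathrm{Hom}(\Gamma,Z_G(H)).$$

These are closed semialgebraic sets, hence Euclidean neighbourhood retracts (ENRs). Since Z_G(H) is reductive, their inclusion is a homotopy equivalence.

By Jaworowski's theorem [Ja], a closed invariant subset of a finite-dimensional K-representation whose fixed sets are all ENRs is a K-ENR. By James–Segal [JS], a K-map of K-ENRs that is a homotopy equivalence on all fixed sets is a K-homotopy equivalence. A closed inclusion of K-ENRs is also a K-cofibration. Hence there is a K-equivariant strong deformation retraction r_s of Hom(Γ,G) onto Hom(Γ,K).

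The map (ρ,s) ↦ π(r_sρ) descends to (M/K) × [0,1]. By (M3), it is a strong deformation retraction of X(Γ,G) onto X(Γ,K). ∎

## 3. Finite edge groups, retracts and subgroups

For a finite group C and a Lie group G, every conjugation orbit in Hom(C,G) is open. This follows from Weil's criterion [We], since H¹(C,𝔤) = 0. The orbit of ρ is homeomorphic to G/Z_G(ρ), and the orbit map has local sections.

**Lemma 3.1.** *Finite groups belong to 𝓕.*

*Proof.* Each orbit in Hom(C,G) meets Hom(C,K). By Lemma 2.1 the intersection is a single K-orbit. So it suffices to show that the composite

$$K/Z_K(\rho)\to G/Z_K(\rho)\to G/Z_G(\rho)$$

is an equivalence for ρ ∈ Hom(C,K). The first map is an equivalence because G = exp(𝔭)K. The second is a bundle with contractible fibre Z_G(ρ)/Z_K(ρ). ∎

Consider a finite connected graph with vertex set 𝒱 and finitely generated vertex groups A_v. For each edge e from v to w, take a group C_e and homomorphisms α_e: C_e → A_v and ω_e: C_e → A_w. We allow these to be non-injective.

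Let R(G) be the space of families (ρ_v, t_e), with ρ_v ∈ Hom(A_v,G) and t_e ∈ G, such that

$$t_e\,\rho_v(\alpha_e c)\,t_e^{-1}=\rho_w(\omega_e c)\qquad(c\in C_e).\tag{1}$$

If Γ is the fundamental group of the graph of groups, then Hom(Γ,G) is the subset where t_e = 1 on a fixed spanning tree.

The group G^𝒱 acts on R(G) by ρ_v ↦ g_vρ_vg_v⁻¹ and t_e ↦ g_wt_eg_v⁻¹. Every point is uniquely the translate of a point of Hom(Γ,G) by a family (g_v) that is trivial at a base vertex. Thus

$$R(G)\cong \mathrm{Hom}(\Gamma,G)\times G^{|\mathcal V|-1},$$

naturally in G. So Γ ∈ 𝓕 if and only if R(K) ⊂ R(G) is always an equivalence.

**Proof of Theorem A(2).** Suppose that the C_e are finite and the A_v lie in 𝓕. We claim that the projection

$$R(G)\to\prod_v\mathrm{Hom}(A_v,G)$$

is locally trivial, with possibly empty fibres. Near a point (ρ_v⁰) of the base we can write

$$\rho_v\alpha_e=g_e(\rho_v^0\alpha_e)g_e^{-1},\qquad \rho_w\omega_e=h_e(\rho^0_w\omega_e)h_e^{-1},$$

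with g_e, h_e ∈ G varying continuously. Then t_e ↦ h_e⁻¹t_eg_e is a trivialization. The same holds for K.

Therefore R(K) ⊂ R(G) is a map of fibrations. It is an equivalence on bases by hypothesis. It is an equivalence on each fibre over ∏Hom(A_v,K) by Lemma 2.1. Hence it is an equivalence. Injectivity of α_e and ω_e was not used. ∎

**Proof of Theorem A(3).** If Δ is a retract of Γ, the inclusion for Δ is a retract of the inclusion for Γ. A retract of an equivalence is an equivalence.

Now let Δ have index k in Γ ∈ 𝓕. The wreath product G ≀ S_k ⊂ GL_{nk}(ℝ) is reductive, with maximal compact subgroup K ≀ S_k. The homomorphisms Γ → G ≀ S_k that lift the permutation action on Γ/Δ form an open and closed set. They are the maps c: Γ × Γ/Δ → G satisfying c(γγ′,x) = c(γ,γ′x)c(γ′,x).

Choose coset representatives 1, δ₂,…,δ_k. Such a map c is freely and uniquely determined by the homomorphism c(·,Δ)|_Δ and the elements c(δᵢ,Δ). So this set is Hom(Δ,G) × G^{k−1}, naturally in G. Hence Δ ∈ 𝓕. ∎

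## 4. Graphs of virtually abelian groups

An open cover is *basis-like* if the intersection of any two members is a union of members. We use the following theorem.

**McCord's theorem** [Mc, Theorem 6]. *Let Y′ ⊂ Y. If U ∩ Y′ ⊂ U is an equivalence for each U in a basis-like open cover of Y, then Y′ ⊂ Y is an equivalence.*

### 4.1. Logarithms centred at roots of unity

Fix G. Let d ≥ 2 be any integer such that G_ℂ is cut out in GL_n(ℂ) by polynomials of degree at most d in the matrix entries. For ζ ∈ S¹, define the sector

$$S(\zeta,\delta)=\{\zeta e^z:\ |\mathrm{Im}\,z|<\delta\}.$$

For Θ ⊂ S¹, let Θ_d be the set of products of at most d elements of Θ, including the empty product 1.

A *window* is a pair (Θ,ε) such that:

- Θ is a finite set of roots of unity, closed under inversion;
- 0 < ε < π/d;
- the sectors S(ζ,dε), for ζ ∈ Θ_d, are pairwise disjoint.

On the union of these sectors define the holomorphic function f(ζe^z) = z. The *domain* of the window is the smaller set

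$$\Omega=\bigcup_{\zeta\in\Theta}S(\zeta,\varepsilon).$$

We apply f to matrices by holomorphic functional calculus. Thus f(g) is a polynomial in g, it depends continuously on g, and f(hgh⁻¹) = hf(g)h⁻¹.

**Lemma 4.1.** *Let Σ ⊂ ℂ^× be finite and stable under complex conjugation. Let O ⊃ Σ be open and stable under multiplication by positive reals. Then some window has Σ ⊂ Ω ⊂ O.*

*Proof.* Put Ξ = {z/|z| : z ∈ Σ}. Choose ε < π/(2d) so small that the sectors S(ξ,2dε), for ξ ∈ Ξ_d, are disjoint, and S(ξ,2ε) ⊂ O for ξ ∈ Ξ.

The group Hom(⟨Ξ⟩,S¹) is a compact abelian Lie group, so its torsion points are dense. Choose a torsion point χ so close to the inclusion that it moves each element of Ξ_d through an angle less than ε. Then (χ(Ξ),ε) is the required window. ∎

**Lemma 4.2.** *Fix a window, and let ν be a common multiple of the orders of the elements of Θ.*

(a) *If g₁,…,g_k, with k ≤ d, are commuting complex matrices with spectra in Ω, then f(g₁⋯g_k) = Σ f(gᵢ). In particular f(g₁⁻¹) = −f(g₁).*

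(b) *If g ∈ G has spectrum in Ω, then f(g) ∈ 𝔤. If moreover g ∈ K, then f(g) ∈ 𝔨.*

(c) *For such g, the path g(s) = exp(−s f(g))g, 0 ≤ s ≤ 1, has spectrum in Ω. Its endpoint has spectrum in Θ and satisfies g(1)^ν = 1. If g itself has these two properties, then f(g) = 0.*

*Proof.* (a) On a joint generalized eigenspace we have gᵢ = ζᵢ exp f(gᵢ), with ζᵢ ∈ Θ. The product is ζ exp X, where ζ = ∏ζᵢ ∈ Θ_d and X = Σf(gᵢ). The single eigenvalue of X has imaginary part of modulus less than dε. Hence f(ζ exp X) = X.

(b) Apply (a) to the k commuting factors 1 ⊗ ⋯ ⊗ g ⊗ ⋯ ⊗ 1 of g^{⊗k}. It shows that, for k ≤ d, the Lie algebra action of f(g) on (ℂⁿ)^{⊗k} is f(g^{⊗k}).

Let GL_n(ℂ) act by right translation T on the polynomials of degree at most d on M_n(ℂ). This module embeds in a sum of such tensor powers. So f(g) acts on it as f(T(g)), which is a polynomial in T(g).

The subspace I of polynomials vanishing on G_ℂ is T(g)-invariant. It is therefore invariant under T(exp sf(g)) for all s. Evaluating at the identity shows that every element of I vanishes at exp sf(g). Thus f(g) ∈ Lie(G_ℂ).

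The function f commutes with complex conjugation, so f(g) is real and lies in 𝔤. If g is orthogonal, then f(g) is normal with imaginary spectrum, hence skew-symmetric.

(c) The matrix g(s) is obtained from g by applying the function ζe^z ↦ ζe^{(1−s)z}. This function preserves Ω, and for s = 1 it is locally constant with values in Θ. Finally, a matrix with g^ν = 1 is diagonalizable, and f vanishes on Θ. ∎

### 4.2. Proof of Theorem A(1)

We use the notation of §3, with all A_v and C_e finitely generated and virtually abelian.

**Step 1: cocycles.** Let A be such a group. Let L be a normal free abelian subgroup of finite index, and let A act on V = L ⊗ ℝ by conjugation. There is a map b: A → V with

$$b(aa')=b(a)+a\cdot b(a'),\qquad b(l)=l\quad(l\in L).$$

To construct it, choose coset representatives r for A/L. Write ar = l(a,r)r′, where l(a,r) ∈ L and r′ is a representative. Let b(a) be the average of l(a,r) over r.

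Choose such data (L_v,V_v,b_v) for each A_v. Choose (L_e,V_e,b_e) for each C_e so that α_e(L_e) ⊂ L_v and ω_e(L_e) ⊂ L_w. We also write α_e, ω_e for the induced linear maps on V_e.

The cocycle b_vα_e − α_eb_e: C_e → V_v vanishes on L_e, so it is constant on cosets of L_e. Let p_e ∈ V_v be its average over C_e/L_e. Define q_e ∈ V_w in the same way, using ω_e. Averaging the cocycle identity gives

$$b_v(\alpha_ec)=\alpha_eb_e(c)+p_e-\alpha_e(c)\cdot p_e,\qquad b_w(\omega_ec)=\omega_eb_e(c)+q_e-\omega_e(c)\cdot q_e.\tag{2}$$

**Step 2: the cover.** Fix bases of all L_v and L_e. Choose finite A_v-invariant sets S_v ⊂ L_v that contain the basis of L_v and the images of the bases of all incident L_e. Fix G. Take d as in §4.1, and so large that every element of S_v is a product of at most d basis elements of L_v and their inverses.

For each window define the open set

$$U=\{(\rho_v,t_e)\in R(G):\ \operatorname{spec}\rho_v(l)\subset\Omega\text{ for all }v\text{ and all }l\in S_v\}.$$

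These sets form a basis-like cover. Indeed, given a point, apply Lemma 4.1 with Σ the set of eigenvalues of all the ρ_v(l), and with O either ℂ^× or an intersection of two domains containing Σ. By McCord's theorem, it suffices to prove that U ∩ R(K) ⊂ U is an equivalence.

**Step 3: the deformation.** For a point of U, let φ_v: V_v → 𝔤 be the linear map with φ_v(l) = f(ρ_v(l)) on the basis of L_v. It depends continuously on the point. By Lemma 4.2(a), the same formula holds for all l ∈ S_v. The image of φ_v consists of commuting matrices, and

$$\varphi_v(a\cdot u)=\rho_v(a)\varphi_v(u)\rho_v(a)^{-1},\qquad t_e\,\varphi_v(\alpha_eu')\,t_e^{-1}=\varphi_w(\omega_eu')\tag{3}$$

for a ∈ A_v, u ∈ V_v and u′ ∈ V_e. Both identities hold on bases, by the choice of the S_v and because f commutes with conjugation.

For 0 ≤ s ≤ 1 set

$$\rho_v^s(a)=e^{-s\varphi_v(b_v(a))}\rho_v(a),\qquad t_e^s=e^{-s\varphi_w(q_e)}\,t_e\,e^{s\varphi_v(p_e)}.$$

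By the cocycle identity and (3), each ρ_v^s is a homomorphism. By (2) and (3),

$$\rho_v^s(\alpha_ec)=e^{-s\varphi_v(p_e)}\Big[e^{-s\varphi_v(\alpha_eb_e(c))}\rho_v(\alpha_ec)\Big]e^{s\varphi_v(p_e)},$$

$$\rho_w^s(\omega_ec)=e^{-s\varphi_w(q_e)}\Big[e^{-s\varphi_w(\omega_eb_e(c))}\rho_w(\omega_ec)\Big]e^{s\varphi_w(q_e)}.$$

By (1) and (3), t_e conjugates the first bracket to the second. So (ρ_v^s,t_e^s) satisfies (1).

For l ∈ S_v, the path ρ_v^s(l) is the path of Lemma 4.2(c). We have therefore constructed a strong deformation retraction of U onto

$$F=\{(\rho_v,t_e)\in R(G):\ \rho_v(l)^\nu=1\text{ and }\operatorname{spec}\rho_v(l)\subset\Theta\text{ for all }v\text{ and }l\in S_v\}.$$

By Lemma 4.2(b), it restricts to a deformation retraction of U ∩ R(K) onto F ∩ R(K).

**Step 4: reduction to finite groups.** Write L^ν for the subgroup of ν-th powers in L. The equations ρ_v(l)^ν = 1 alone define the space R′(G) attached to the graph of finite groups A_v/L_v^ν and C_e/L_e^ν, with the induced edge homomorphisms. By §3, R′(K) ⊂ R′(G) is an equivalence.

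The spectrum is locally constant on {g : g^ν = 1}. So F is open and closed in R′(G), and F ∩ R(K) ⊂ F is an equivalence. Hence so is U ∩ R(K) ⊂ U. ∎

## 5. Direct products

**Lemma 5.1.** *Let Γ ∈ 𝓕. There is a strong deformation retraction r_s of Hom(Γ,G) onto Hom(Γ,K) with the following property. If g ∈ G and ρ(Γ) commutes with both g and gᵗ, then so does (r_sρ)(Γ).*

*Proof.* Let σ be complex conjugation on ℂⁿ = ℝ^{2n}. The group G′ = G_ℂ ⋊ ⟨σ⟩ ⊂ GL_{2n}(ℝ) is reductive. Its maximal compact subgroup is K′ = (G_ℂ ∩ U(n)) ⋊ ⟨σ⟩. Let r_s be the K′-equivariant retraction of Hom(Γ,G′) given by Proposition 2.2. Every element of K′ that centralizes ρ also centralizes r_sρ.

The group G is open and closed in the centralizer of σ in G′. By continuity in s, the retraction preserves Hom(Γ,G). It retracts this space onto Hom(Γ,G ∩ K′) = Hom(Γ,K).

Suppose that ρ commutes with g = k exp X and with gᵗ. Then it commutes with gᵗg = exp 2X, hence with X and k. The elements k and exp(iuX), for u ∈ ℝ, lie in K′ and centralize ρ. So they centralize r_sρ. Therefore X, g and gᵗ commute with r_sρ. ∎

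**Proof of Theorem A(4).** Let Γ = Γ₁ × Γ₂, generated by the union of generating sets of the factors. Write its representations as pairs (ρ₁,ρ₂).

Let 𝒟 ⊂ Hom(Γ,G) consist of the pairs for which ρ₁(Γ₁) also commutes with ρ₂(Γ₂)ᵗ. This condition is K-invariant and symmetric in the two factors. By Lemma 5.1, retracting first ρ₂ and then ρ₁ gives a deformation retraction of 𝒟 onto Hom(Γ,K).

We claim that M ⊂ 𝒟. By (M1), it suffices to show that each closed orbit meets M ∩ 𝒟. Let (ρ₁,ρ₂) have closed orbit. By (M1) and Clifford's theorem, both ρᵢ are semisimple.

Conjugate the pair so that ρ₁ is minimal. By (M2), Z = Z_G(ρ₁) is stable under transposition, hence reductive. It contains ρ₂(Γ₂). Conjugate by an element of Z so that ρ₂ is minimal for the action of Z. Since Zᵗ = Z, the pair now lies in 𝒟, and μ(ρ₂) commutes with ρ₁(Γ₁).

The form tr(XY) is nondegenerate on every transposition-stable subspace of M_n(ℝ). Let P: M_n(ℝ) → 𝔤 be the orthogonal projection for this form. It is G-equivariant, so Pμ(ρ₂) ∈ Lie(Z). Minimality for Z says that Pμ(ρ₂) is orthogonal to Lie(Z). Hence Pμ(ρ₂) = 0.

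Also Pμ(ρ₁) = 0, and μ(ρ₁,ρ₂) = μ(ρ₁) + μ(ρ₂). So the pair is minimal by (M2), which proves the claim.

We now have inclusions

$$\mathrm{Hom}(\Gamma,K)\xrightarrow{\,i\,}M\xrightarrow{\,j\,}\mathcal D\xrightarrow{\,k\,}\mathrm{Hom}(\Gamma,G),$$

in which ji and kj are homotopy equivalences. Thus j has both a left and a right homotopy inverse. It follows that j, i and k are all homotopy equivalences. ∎

## 6. Extensions

**Lemma 6.1.** *Let Γ be finitely generated, and let N be a normal subgroup with no nonabelian free subgroup. For each n there is a normal subgroup Δ of Γ such that:*

- *Γ/Δ is virtually abelian;*
- *NΔ has finite index in Γ;*
- *every semisimple representation Γ → GL_n(ℂ) is trivial on N ∩ Δ.*

*Proof.* Let Γ₁ be the intersection of all subgroups of Γ of index at most n. It is normal and has finite index.

The finite group Γ/Γ₁ acts on H = H₁(Γ₁;ℚ). The image of N ∩ Γ₁ spans an invariant subspace of H. Choose an invariant complement W, and let Δ₀ be the kernel of Γ₁ → H/W. Then Δ₀ is normal in Γ, and Γ/Δ₀ is virtually abelian. The image of N ∩ Γ₁ spans H/W, so it has finite index in the finitely generated group Γ₁/Δ₀. Thus NΔ₀ has finite index in Γ.

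Let z ∈ N ∩ Δ₀. Its image in H is zero, so a positive power of z lies in [Γ₁,Γ₁].

*Claim: ρ(z) has finite order for every semisimple ρ: Γ → GL_n(ℂ).*

By Clifford's theorem, ρ|_N is semisimple, so the Zariski closure of ρ(N) is a reductive algebraic group. By the Tits alternative [Ti], a linear group in characteristic zero with no nonabelian free subgroup is virtually solvable. The identity component of this closure is therefore a torus T.

The group ρ(Γ) normalizes T and permutes its weight spaces. There are at most n of these, so ρ(Γ₁) preserves each of them. Choose j ≥ 1 with z^j ∈ [Γ₁,Γ₁] and ρ(z^j) ∈ T. On each weight space, ρ(z^j) is a scalar of determinant one. This proves the claim.

Every representation has the same character as its semisimplification. So the continuous function ρ ↦ tr ρ(z) on Hom(Γ,GL_n(ℂ)) takes only countably many values. It is therefore constant on each connected component.

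There are finitely many components. Choose a point in each, and let ρ₁,…,ρ_k be the semisimplifications of these points. By Selberg's lemma, there is a normal subgroup Γ₂ of finite index in Γ such that every ρᵢ(Γ₂) is torsion-free. Put Δ = Δ₀ ∩ Γ₂. It has the first two required properties.

If z ∈ N ∩ Δ, then ρᵢ(z) = 1 for all i, by the claim. Hence tr ρ(z) = n for all ρ. For semisimple ρ, the matrix ρ(z) has finite order and trace n, so it is the identity. ∎

**Proof of Theorem A(5).** Fix G ⊂ SL_n(ℝ). Take Δ from Lemma 6.1 and put D = N ∩ Δ. The group Γ/D embeds in Γ/N × Γ/Δ. Its image contains (NΔ/N) × (NΔ/Δ), so it has finite index. By parts (1), (4) and (3) of Theorem A, Γ/D ∈ 𝓕.

By (M1) and Lemma 6.1, all minimal representations of Γ in G factor through Γ/D. Thus Hom(Γ/D,G) and Hom(Γ,G) have the same set M, when we use the same generators. By (M3), the inclusion Hom(Γ/D,G) ⊂ Hom(Γ,G) is an equivalence. Since Hom(Γ,K) ⊂ M, we also have Hom(Γ,K) = Hom(Γ/D,K). Hence Hom(Γ,K) ⊂ Hom(Γ,G) is an equivalence. ∎

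This completes the proof of Theorem A.

## 7. Right-angled Artin groups

### 7.1. Proof of Theorem C(1)

Let A_Λ(ν) be the quotient of A_Λ by the ν-th powers of its generators. It is finite when Λ is complete. Joins of graphs give direct products, and gluings along complete subgraphs give amalgams over finite groups. By Theorem A, A_Λ(ν) ∈ 𝓕 for all Λ ∈ 𝒞 and all ν ≥ 1.

Fix G. For each window, let U ⊂ Hom(A_Λ,G) be the set where all generators have spectrum in Ω. By Lemma 4.1 these sets form a basis-like cover.

Apply the path of Lemma 4.2(c) to each generator. Since g(s) is a polynomial in g, all commutation relations are preserved. This retracts U onto an open and closed subset of Hom(A_Λ(ν),G), and it preserves K-valued representations. So U ∩ Hom(A_Λ,K) ⊂ U is an equivalence, and McCord's theorem applies. ∎

### 7.2. Right-angled polygons

Let m ≥ 5. Let A be the right-angled Artin group of the m-cycle, with generators xᵢ for i ∈ ℤ/m. Put J = diag(1,1,−1) and B(u,v) = uᵗJv on ℂ³. The involutions

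$$\sigma(g)=\bar g,\qquad \tau(g)=J(g^t)^{-1}J$$

generate a group E ≅ (ℤ/2)² of automorphisms of SL₃(ℂ) preserving SU(3). Its fixed subgroup is SO(2,1). The group E acts on X₃ = X(A,SL₃(ℂ)).

**Proposition 7.1.** *The fixed set X₃^E has a nonempty open and closed subset 𝒵 that consists of classes of representations into SO(2,1) and contains no unitary class.*

Geometrically, 𝒵 comes from right-angled hyperbolic m-gons. It plays the role of the Teichmüller component of a surface group.

*Proof.* For u ∈ ℂ³ with B(u,u) = 1, let h(u) be the half-turn y ↦ 2B(y,u)u − y. Half-turns about orthogonal vectors commute, and

$$\operatorname{tr}h(u)h(v)=4B(u,v)^2-1.\tag{4}$$

Call two indices *distant* if they are neither equal nor adjacent. Let 𝒢 be the closed set of real symmetric m × m matrices c of rank at most 3 with

$$c_{ii}=1,\qquad c_{i,i+1}=0,\qquad c_{ij}\le-1\ \text{ for distant }i,j.$$

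*The set 𝒢 is nonempty.* With θ = 2π/m, take

$$c_{ij}=\frac{\cos((i-j)\theta)-\cos\theta}{1-\cos\theta}.$$

The inequalities hold because cos((i−j)θ) ≤ cos 2θ ≤ 2cos θ − 1 for distant i, j.

*The inequalities are automatically strict.* Let c ∈ 𝒢 and let i, j be distant. Put a = c_{j,i−1}, a′ = c_{j,i+1} and δ = c_{i−1,i+1}. The principal minor on the indices i−1, i, i+1, j vanishes, which says

$$(c_{ij}^2-1)(\delta^2-1)=a^2+a'^2-2\delta aa'.$$

Here a, a′ ≤ 0 and δ < 0. Since m ≥ 5, at least one of a, a′ is nonzero. So the right side is positive, and c_{ij} < −1.

*Definition of 𝒵.* Given c ∈ 𝒢, put

$$u_1=e_1,\qquad u_2=e_2,\qquad u_3=c_{13}e_1+\sqrt{c_{13}^2-1}\,e_3.$$

These vectors form a basis of ℝ³. Define the remaining u_j by B(uᵢ,u_j) = c_{ij} for i = 1,2,3. Since c has rank 3, we then have B(uᵢ,u_j) = c_{ij} for all i, j.

Setting ρ_c(xᵢ) = h(uᵢ) defines a representation ρ_c: A → SO(2,1) that depends continuously on c. Let 𝒵 = {[ρ_c] : c ∈ 𝒢} ⊂ X₃^E. By (4), the map c ↦ [ρ_c] is proper, so 𝒵 is closed. Also tr ρ_c(x₁x₃) > 3, so 𝒵 contains no unitary class.

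*Each ρ_c is irreducible over ℂ.* An invariant subspace that is not orthogonal to uᵢ contains uᵢ. So a nonzero invariant subspace contains some uᵢ. It then contains every u_j with j distant from i. The complement of the m-cycle is connected, so the subspace contains all the u_j.

*The set 𝒵 is open in X₃^E.* Suppose [ρ_k] ∈ X₃^E converges to [ρ_c]. It suffices to find a subsequence in 𝒵. By (M1) and (M3), after passing to a subsequence and conjugating, we may assume ρ_k → ρ_c. Then ρ_k is irreducible for large k.

Since its class is τ-fixed, ρ_k is isomorphic to its dual. It therefore preserves a nondegenerate bilinear form B_k, unique up to scale. This form is symmetric or skew, and hence symmetric because the dimension is odd. After normalizing and passing to a subsequence, B_k converges to a nonzero ρ_c-invariant form. Rescaling, we get B_k → B. Conjugating by matrices that tend to the identity, we may assume B_k = B.

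Fix a large k and put gᵢ = ρ_k(xᵢ) ∈ SO(B,ℂ). Every element of this group has eigenvalue 1. As gᵢ is close to h(uᵢ), this eigenvalue is simple. It has an eigenvector vᵢ close to uᵢ with B(vᵢ,vᵢ) = 1.

Since g_{i+1} commutes with gᵢ, we have g_{i+1}vᵢ = ±vᵢ. The sign is minus because h(u_{i+1})uᵢ = −uᵢ. Hence B(vᵢ,v_{i+1}) = 0. As its determinant is one, g_{i+1} acts by −1 on the line orthogonal to vᵢ and v_{i+1}. Thus g_{i+1} = h(v_{i+1}) for every i.

Since [ρ_k] is σ-fixed, its character is real. By (4), each B(vᵢ,v_j)² is real. For distant i, j, the number B(vᵢ,v_j) is close to c_{ij} < −1, so it is real and less than −1. The Gram matrix c′ of the vᵢ therefore lies in 𝒢. Two spanning families with the same Gram matrix differ by an isometry, so [ρ_k] = [ρ_{c′}] ∈ 𝒵. ∎

### 7.3. Proof of Theorem C(2)

We use Smith's theorem in the following form [Br, Chapter III, §7]. Let ℤ/2 act on a finite-dimensional metrizable space Y, and let Y′ be a closed invariant subset. If the mod 2 Čech cohomology of (Y,Y′) vanishes, then so does that of the pair of fixed sets.

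The five groups in the statement are the subgroups of SL₃(ℂ) fixed by the five subgroups of E, where SO(B,ℂ) ≅ PGL₂(ℂ). Each such G contains SO(2,1) and is E-invariant. Its maximal compact subgroup K = G ∩ SU(3) is also E-invariant.

Let (Y,Y′) be either (X(A_Λ,G), X(A_Λ,K)) or (Hom(A_Λ,G), Hom(A_Λ,K)). In both cases Y′ is compact and Y embeds in a Euclidean space. For the character variety, the embedding comes from (M3) and K-invariant polynomials.

Restriction to the induced cycle gives a continuous E-equivariant map Y → X₃. By Proposition 7.1, the preimage of 𝒵 in Y^E is open, closed and disjoint from Y′. It is nonempty, because ρ_c extends to A_Λ by sending all other generators to the identity. Hence

$$\check H^0\big(Y^E,(Y')^E;\mathbb F_2\big)\ne0.$$

If Y′ ⊂ Y were a homotopy equivalence, the Čech cohomology of (Y,Y′) would vanish. Smith's theorem, applied first to σ and then to τ, would contradict the display. ∎

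### 7.4. Proof of Theorem C(3)

By Dirac's theorem [Di], chordal graphs are built from complete graphs by gluing along complete subgraphs. So they lie in 𝒞. A non-chordal graph with no induced 4-cycle has an induced cycle of length at least 5. The first assertion now follows from parts (1) and (2).

The 4-cycle is a join of two edgeless graphs, so every graph on at most four vertices lies in 𝒞. Let Λ have five vertices and be neither chordal nor the pentagon. Then Λ consists of an induced 4-cycle and one more vertex v.

If the neighbours of v span a complete graph, then Λ is obtained by gluing a complete graph to the 4-cycle along a complete subgraph. Otherwise v is adjacent to two opposite vertices of the cycle, and Λ is the join of those two vertices with the remaining three. In both cases Λ ∈ 𝒞. The pentagon is covered by part (2). ∎
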